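\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\lin}{span}

\title{Reconstructing polytopes with excess at most $3d-7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pineda-Villavicencio, Ugon and Yost proved that a $d$-polytope with excess degree at most $d-1$ is reconstructible from its graph. Any such polytope has at most $d-1$ nonsimple vertices. We prove that $d$-polytopes with at most $d-1$ nonsimple vertices remain reconstructible up to excess $3d-7$ (up to excess $7$ when $d=5$). For $d\ne5$, neither bound can be increased.

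Moreover, certain nonsimple vertices of degree $d+1$, recognisable from the graph, need not be counted towards either bound. This gives reconstruction results for polytopes with arbitrarily many nonsimple vertices and arbitrarily large excess.
\end{abstract}
\maketitle

\section{Introduction and summary}

The vertices and edges of a polytope $P$ form its \emph{graph} $G(P)$. We call a $d$-polytope $P$ \emph{reconstructible from its graph} if every $d$-polytope with the same graph has the same faces, regarded as sets of vertices. This always holds in dimension at most three, so we assume $d\ge4$. The \emph{excess} of a vertex $w$ is $\xi(w)=\deg w-d$, and $w$ is \emph{simple} if $\xi(w)=0$. The excess $\xi(P)$ of the polytope is the sum of the excesses of its vertices. We identify a face with its vertex set, and write $X-v$ for $X\setminus\{v\}$.

Simple polytopes are reconstructible from their graphs \cite{BM,Kal}, and so are polytopes with at most two nonsimple vertices \cite{DNPUY}. Pineda-Villavicencio, Ugon and Yost \cite[Sec.~4]{PUY} proved the same for $d$-polytopes with $\xi(P)\le d-1$. Two pairs of examples limit what can be expected beyond this.

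The first pair consists of the bipyramid over a $(d-1)$-simplex and the pyramid over the bipyramid over a $(d-2)$-simplex. They share a graph with $d$ nonsimple vertices and excess $d$. The second pair consists of the inequivalent $4$-polytopes $Q_4^1$ and $Q_4^2$ of \cite[Sec.~2]{DNPUY}. Their common graph has $8$ vertices, three of them nonsimple, and $19$ edges (see also \cite[Sec.~2]{Bay}).

Because of the first pair, the bound $d-1$ on the excess cannot be raised unconditionally. However, $\xi(P)\le d-1$ also forces $P$ to have at most $d-1$ nonsimple vertices. We show that if this consequence is retained, the bound on the excess can be nearly tripled. Put
\[
b(d)=3d-7\quad(d\ne5),\qquad b(5)=7 .
\]
\begin{quote}\itshape
Every $d$-polytope with at most $d-1$ nonsimple vertices and excess at most $b(d)$ is reconstructible from its graph.
\end{quote}
Since $b(d)\ge d-1$, this contains the theorem of \cite{PUY} on the excess. Pyramids over the second pair have $d-1$ nonsimple vertices and excess $3d-6$, so for $d\ne5$ both bounds are exact.

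Our main result, Theorem~\ref{thm:main}, is more general. Consider the subgraph of $G(P)$ induced by the nonsimple vertices. Call a component of it \emph{light} if each of its vertices has degree $d+1$ in $P$ and has at most $d-3$ nonsimple neighbours. The vertices of light components are \emph{light}, and all other nonsimple vertices are \emph{heavy}. These notions depend only on the graph and $d$. Theorem~\ref{thm:main} says that, in the statement above, only heavy vertices and their excesses need to be counted.

In \S2 we prove the structural result behind this: all the heavy vertices, with at most one exception, form a face which can be found from the graph. It is obtained by applying the following theorem to vertex figures.

\begin{theorem}[{\cite[Secs.~2 and 3]{PUY}}]\label{thm:pyr}\leavevmode
\begin{enumerate}[(i)]
\item An $n$-polytope with fewer than $2n$ vertices, at most $n-1$ of them nonsimple, is a pyramid.
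\item A $3$-polytope with six vertices, at most two of them nonsimple, is a triangular prism, a pentagonal pyramid or a tetragonal antiwedge. The antiwedge has two nonsimple vertices, and they are adjacent.
\end{enumerate}
\end{theorem}

Other structural results on polytopes of low excess, also using vertex figures, are in \cite{PWY}; we do not depend on them.

In \S3 we compare two polytopes with the same graph. The method is Kalai's count of sinks \cite{Kal}, applied to $2$-faces as in \cite{JKK}. Joswig \cite{Jos} adapted Kalai's argument to nonsimple vertices whose vertex figures are given, and orientations in which prescribed faces come first or last were used in \cite{DNPUY,PUY}. Here the vertex figures are not given. At a light vertex we use instead an inequality, valid whichever vertex figure occurs. The main theorem is deduced in \S4.

We also need the following standard facts.

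\begin{lemma}\label{lem:basic} Let $R$ be an $n$-polytope.
\begin{enumerate}[(i)]
\item The graph $G(R)$ is $n$-connected \cite{Bal}.
\item Deleting a subset of a proper face does not disconnect $G(R)$.
\item If $R$ has $n+2$ vertices, it is a multifold pyramid (possibly $0$-fold) over the free sum of two simplices of positive dimension \cite[Sec.~6.1]{Gru}. If in addition $n\ge3$ and at most $n-2$ vertices are nonsimple, then $R$ is an $(n-2)$-fold pyramid over a quadrilateral.
\end{enumerate}
\end{lemma}

For (ii), recall that the vertices outside a proper face induce a connected graph, and that each vertex of the face has a neighbour outside it.

\section{The heavy vertices almost form a face}

Write $P/F$ for the quotient of $P$ by a face $F$. The vertices of the vertex figure $P/w$ are identified with the neighbours of $w$. Call a nonempty face $F$ \emph{singular} if $P/F$ has dimension at least two and is not a pyramid.

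If $F$ contains a simple vertex, then $P/F$ is a simplex. Hence all vertices of a singular face are nonsimple, and each nonsimple vertex of $P/w$ is a nonsimple neighbour of $w$. Since heavy and light vertices are never adjacent, a singular face with one heavy vertex has only heavy vertices.

For a nonsimple vertex $w$, let $A_w$ be the set of vertices at which $P/w$ is pyramidal; we call them the \emph{apices at $w$}. Then $P/w$ is an $|A_w|$-fold pyramid over a polytope $B_w$ which is not a pyramid. Let $F_w$ be the smallest face of $P$ containing $w$ and $A_w$. It has dimension $|A_w|$, and the neighbours of $w$ in $F_w$ are exactly the members of $A_w$. It is singular, because $P/F_w\cong B_w$.

Throughout this section $H$ is the set of heavy vertices, $k=|H|$ and $m=d-k$. We assume that
\[
3\le k\le d-1\qquad\text{and}\qquad\sum_{w\in H}\xi(w)\le b(d).
\]
For $w\in H$, let $n_w=k-1-|A_w|$. This is the number of vertices of $H-w$ which are not apices at $w$, nonneighbours of $w$ included.

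\begin{lemma}\label{lem:apex} Let $w\in H$.
\begin{enumerate}[(i)]
\item Every singular face containing $w$ contains $F_w$.
\item We have $\xi(w)\ge m-1+n_w$.
\item We have $\sum_{z\in H}n_z\le3k-4$. If $\sum_{z\in H}n_z\ge2k$, then $m=1$ and $\sum_{z\in H}\xi(z)\le3k-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a face $F$ contains $w$ but misses an apex $u$ at $w$, then $F/w$ lies in the basis of the pyramid $P/w$ with apex $u$. So $P/F$ is a pyramid.

(ii) The polytope $B_w$ has dimension $d-1-|A_w|=m+n_w$, and at most $n_w$ nonsimple vertices. As $m\ge1$, Theorem~\ref{thm:pyr}(i) gives it at least $2(m+n_w)$ vertices. Thus $\deg w\ge|A_w|+2(m+n_w)=d-1+m+n_w$.

(iii) By (ii),
\[
\sum_{z\in H}n_z\le3d-7-k(m-1)=(4-m)(k-3)+5.
\]
The right side is $3k-4$ for $m=1$, and at most $2k-1$ for $m\ge2$. Finally, $3d-7=3k-4$ when $m=1$.
\end{proof}

\begin{proposition}\label{prop:structure}
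One of the following holds.
\begin{enumerate}[(a)]
\item Some singular face is a simplex consisting of at least $k-1$ heavy vertices.
\item The set $H$ is a face, and there is no $v\in H$ for which $H-v$ is a clique.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that some singular face $F\subseteq H$ has dimension at least $k-2$. If it is a simplex, we have (a). Otherwise $F=H$ and $\dim F=k-2$. By Lemma~\ref{lem:basic}(iii), $F$ is a multifold pyramid over the free sum of two simplices, with vertex sets $M$ and $M'$, where $|M|\ge|M'|\ge2$. If $|M|=2$, then $H$ contains two disjoint nonadjacent pairs, and (b) holds.

Suppose $|M|\ge3$. By Lemma~\ref{lem:apex}(i), the apices at a vertex $z\in F$ lie in $F$, so they are apices of $F/z$. Unless $|M'|=2$ and $z\in M'$, the polytope $F/z$ is a multifold pyramid over the free sum of the simplices on $M-z$ and $M'-z$, and so $n_z\ge4$. In the excepted case $z$ has a nonneighbour in $H$, so $n_z\ge1$. Hence $\sum n_z\ge4k-6>3k-4$, a contradiction.

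Now suppose that every singular face in $H$ has dimension at most $k-3$. Then $n_z\ge2$ for all $z\in H$. By Lemma~\ref{lem:apex}, we have $m=1$ and
\begin{equation}\label{eq:budget}
\xi(z)\ge n_z=k-1-\dim F_z\ge2\quad(z\in H),\qquad\sum_{z\in H}\xi(z)\le3k-4.
\end{equation}
So at least four heavy vertices have excess $2$. Let $w$ be one of them. Then $\dim F_w=k-3$, and the set $T=H\setminus F_w$ has at most two elements.

Suppose $T$ is empty, so that $H$ is a face. Each $z\in H$ with excess $2$ has $F_z=F_w=H$, by comparison of dimensions. So it has exactly $k-3$ neighbours in $H$, and two other vertices of $H$ are not adjacent to it. Given $v\in H$, choose such a vertex $z\ne v$. It has a nonneighbour in $H\setminus\{v,z\}$, and (b) follows.

Suppose then that $a\in T$. The face $F_a\cap F_w$ is a proper face of $F_w$, since $a\notin F_w$ and $\dim F_a\le\dim F_w$. Each of its vertices $z$ satisfies $F_z\subseteq F_a\cap F_w$, so $\xi(z)\ge3$ by \eqref{eq:budget}. Moreover
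\[
|F_a\cap F_w|\ge\dim F_a+1-|T|\ge k-\xi(a)-|T|.
\]
If $T=\{a\}$, the total excess of $H$ is therefore at least
\[
2(k-1)+\xi(a)+(k-\xi(a)-1)=3k-3,
\]
which is too large. If $T=\{a,a'\}$, it is at least
\[
2(k-2)+\xi(a)+\xi(a')+(k-\xi(a)-2)=3k-6+\xi(a').
\]
Hence $\xi(a')=2$, by symmetry $\xi(a)=2$, and all these estimates are equalities. In particular $F_a\cap F_w$ has exactly $k-4$ vertices, each with excess exactly $3$. But this face has dimension at most $k-5$, so \eqref{eq:budget} gives each of its vertices excess at least $4$. It must be empty. Then $k=4$, $d=5$ and the total excess of $H$ is $8$, contrary to $b(5)=7$.
\end{proof}

The face in (a) might depend on the polytope and not just on its graph. The next lemma overcomes this.

\begin{lemma}\label{lem:clique}
Suppose that (a) holds. If $H$ is a clique, then it is a simplex face. In any case, every clique of $k-1$ heavy vertices is a simplex face.
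\end{lemma}

\begin{proof}
Let $E$ be the face given by (a). There is nothing to prove if $E=H$, so let $E=H-v$. It suffices to consider a clique $T$ containing $v$, where either $T=H$, or $T=H-v'$ and $v'$ is not adjacent to $v$. Assume that $T$ is not a simplex face; then $|T|\ge3$. By Lemma~\ref{lem:apex}(i), $v$ is not an apex at any vertex of $E$.

We use repeatedly the fact that a set of vertices of $P/w$, all but at most one of them apices, is a simplex face of $P/w$. Call $w\in T$ \emph{flat} if $T-w$ is a simplex face of $P/w$.

Suppose first that some $w_0\in T$ is flat, and put $T'=T-w_0$. The corresponding face $Y$ of $P$ has dimension $|T|-1$, and the neighbours of $w_0$ in $Y$ are the members of $T'$. Since $T$ is not a simplex face, $Y$ has a vertex outside $T$. So $T'$ disconnects $G(Y)$, and by Lemma~\ref{lem:basic}(ii) it lies in no proper face of $Y$. In particular $w_0\ne v$, because $T-v$ is a face of $E$. Hence $n_{w_0}\ge1$.

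Let $w\in T'$. If $T'-w$ were a simplex face of $P/w$, then $T'$ would lie in a face of $Y$ of dimension $|T|-2$. So at least two members of $T'-w$ are not apices at $w$. Nor is $w_0$ an apex at $w$, for then the basis of the pyramid $Y/w$ would give a facet of $Y$ containing $T'$. Thus $n_w\ge3$. If $T=H$, we obtain $\sum n_z\ge3k-2$. If $T=H-v'$, then also $n_v\ge4$ and $n_{v'}\ge1$, so $\sum n_z\ge3k-3$. Both contradict Lemma~\ref{lem:apex}(iii).

Hence no vertex is flat. For each $w\in T$, at least two members of $T-w$ are then not apices at $w$, and $n_w\ge2$. When $T=H-v'$ we also have $n_v\ge3$ and $n_{v'}\ge1$. In both cases $\sum n_z\ge2k$. So $m=1$, and $H$ has total excess at most $3k-4$.

We claim that $\xi(w)\ge3$ for every $w\in T-v$. Otherwise $\xi(w)=n_w=2$, and the two vertices of $H-w$ which are not apices at $w$ are $v$ and some $y\in T\cap E$. Now $B_w$ is a $3$-polytope with six vertices, of which only $v$ and $y$ can be nonsimple. The smallest face containing $F_w$ and $y$ lies in $E$ and has dimension $k-2$, so it is $E$. Thus $B_w/y\cong P/E$, and $y$ is nonsimple in $B_w$. By Theorem~\ref{thm:pyr}(ii), $B_w$ is an antiwedge and $vy$ is one of its edges. But then $w$ is flat. This proves the claim.

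The total excess of $H$ is now at least $3(k-1)+2$ if $T=H$, and at least $3(k-2)+3+1$ if $T=H-v'$. Both exceed $3k-4$.
\end{proof}

\begin{corollary}\label{cor:common}
Let $P$ and $Q$ be $d$-polytopes with the same graph, and let $H$ be the set of heavy vertices. Suppose that $|H|\le2$, or that $|H|\le d-1$ and $\sum_{w\in H}\xi(w)\le b(d)$. Then either
\begin{enumerate}[(i)]
\item $H$ is a (possibly empty) face of both polytopes; or
\item $H$ is a face of neither, and for some $v\in H$ the set $H-v$ is a simplex face of both.
\end{enumerate}
\end{corollary}

\begin{proof}
This is clear for $|H|\le2$, so let $|H|\ge3$. If no set $H-v$ is a clique, both polytopes satisfy Proposition~\ref{prop:structure}(b), and (i) holds. Otherwise both satisfy (a), and Lemma~\ref{lem:clique} applies to both. It gives (i) when $H$ is a clique. When $H$ is not a clique, it shows that some $H-v$ is a simplex face of both. If $H$ were then a face of either polytope, it would be a pyramid over $H-v$, and hence a clique.
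\end{proof}

\section{Reconstruction: from the graph to the facets}

In this section $P$ and $Q$ are $d$-polytopes with the same graph, and $H$ is the set of heavy vertices. The letter $R$ stands for either polytope. Vertices outside $H$ are called \emph{ordinary}. Note that the ordinary neighbours of a heavy vertex are simple.

An \emph{angle} of $R$ at an ordinary vertex $x$ is a pair of edges at $x$ which lie in a common $2$-face of $R$. If $x$ is simple, every pair is an angle. If $x$ is light, Lemma~\ref{lem:basic}(iii) shows that $R/x$ is a $(d-3)$-fold pyramid over a quadrilateral. Its apices must be the nonsimple neighbours of $x$, so the quadrilateral has the same four vertices for $P$ and for $Q$. Every pair of edges at $x$ is an angle except for the two diagonals. We do not yet know that the diagonals are the same for $P$ and $Q$.

Cut the boundary cycle of each $2$-face of $R$ at its heavy vertices, and discard the edges joining two heavy vertices. We call the resulting pieces the \emph{arcs} of $R$. An arc is either \emph{closed}, that is, a cycle of ordinary vertices, or a path with ordinary interior vertices and heavy ends. If both ends are $u$, it is a \emph{loop at $u$}. Every angle lies on exactly one arc. Let $c_R$ be the number of closed arcs, and $\ell_R(u)$ the number of loops at $u$.

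\begin{proposition}\label{prop:arcs}
Suppose that $H=E$, where $E$ is a proper (possibly empty) face of both polytopes, or that $H=E\cup\{v\}$, where $E$ is a simplex face of both and $v\notin E$. Then $P$ and $Q$ have the same arcs.
\end{proposition}

We first set up the orientations used in the proof. Place $P$ in the hyperplane $x_{d+1}=1$ of $\mathbb R^{d+1}$. For each face $F$ of $P$, fix a linear functional $g_F$ which is nonnegative on $P$ and vanishes there exactly on $F$. Given a linear functional $f$, define the \emph{height} of a vertex by
\[
h(x)=f(x)/g_E(x)\quad(x\notin E),\qquad h(u)=\pm\infty\quad(u\in E),
\]
the sign being that of $f(u)$. Call $f$ \emph{generic} if it is nonzero at every vertex of $E$ and the finite heights are distinct. Below, $\varepsilon>0$ is always sufficiently small, and each explicit functional is perturbed slightly to make it generic. Put
\[
L(f)=\{u\in E:f(u)<0\}.
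\]
A face of $P$ is \emph{initial} if all its vertices are lower than all other vertices.

An angle at $x$ is a \emph{peak} if both its edges descend from $x$, and a \emph{valley} if both ascend. An end of an arc is \emph{low} if it is lower than the next vertex on the arc. An arc is \emph{arched} if it is closed or both its ends are low. Every arched arc has a peak. Let $\nu_R(f)$ be the number of arched arcs of $R$, with heights always measured in $P$.

\begin{lemma}\label{lem:peaks}
Let $f$ be generic. Suppose that $H=E$, or that $v$ is the lowest vertex outside $E$, or that $P$ and $Q$ have the same loops at $v$.
\begin{enumerate}[(i)]
\item We have $\nu_Q(f)\le\nu_P(f)$.
\item Suppose that equality holds, that $F$ is an initial $2$-face of $P$, and that the highest vertex $x$ of $F$ is ordinary. Then the arc of $F$ through $x$ is an arc of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
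We first show that, at each ordinary vertex $x$, the polytope $Q$ has no more peaks than $P$. This is clear if $x$ is simple, so let $x$ be light. The neighbours lower than $x$ are those at which $f-h(x)g_E$ is negative, so they are cut off from $P/x$ by a hyperplane. Suppose that $j$ of them belong to the quadrilateral. They contain no diagonal of $P$ if $j\le2$, since the diagonals cross. They contain one diagonal if $j=3$ and two if $j=4$, and in those cases the same is true for $Q$. So they contain at least as many diagonals of $Q$ as of $P$, as required.

Next we count the peaks on arcs of $P$. If a $2$-face $F$ of $P$ has a peak at $x$, then $f-h(x)g_E$ vanishes at $x$ and is negative at both its neighbours in $F$. It is then negative at all other vertices of $F$, so $x$ is the highest vertex of $F$. Likewise a valley is the lowest vertex of $F$. In particular, an arc of $P$ has at most one peak.

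Suppose that an arc of $P$ has a peak, and also an end which is not low. This end cannot have height $+\infty$, so it is $v$, and there is a valley between it and the peak. The other end then has finite height, so the arc is a loop at $v$. This cannot happen if $v$ is the lowest vertex outside $E$.

If $P$ and $Q$ have the same loops at $v$, set these loops aside; they contribute equally to all the counts. Each remaining arc of $P$ has one peak if it is arched, and none otherwise. Each arched arc of $Q$ has at least one peak. This proves (i).

If equality holds, then $P$ and $Q$ have equally many peaks at each ordinary vertex. Also, each remaining arc of $Q$ has one peak if it is arched, and none otherwise. In the situation of (ii), exactly two edges descend from $x$, namely those of $F$. They therefore form an angle of $Q$. Let $\gamma$ be the arc of $Q$ containing this angle. If $\gamma$ was set aside, it is an arc of $P$ and we are done. Otherwise $\gamma$ is arched and its only peak is at $x$. So all its other vertices are lower than $x$, and lie in $F$. As $G(F)$ is an induced cycle, $\gamma$ is the arc of $F$ through $x$.
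\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arcs}]
The hypotheses are symmetric in $P$ and $Q$. So everything deduced from heights in $P$ also holds with the two polytopes interchanged. The first three claims concern only the case $H=E\cup\{v\}$.

\begin{claim}\label{cl:loops}
The polytopes have the same loops at $v$, and $c_P=c_Q$.
\end{claim}

Suppose that $L(f)=\emptyset$ and $v$ is the lowest vertex, as happens for $f=g_v$. Then $\nu_R(f)=c_R+\ell_R(v)$. By Lemma~\ref{lem:peaks}(i) and symmetry, this number is the same for $P$ and $Q$.

Now let $F$ be a $2$-face of $P$ with $F\cap H=\{v\}$. The functional $g_F+\varepsilon g_v$ is of the kind just considered, and makes $F$ initial. By Lemma~\ref{lem:peaks}(ii), the loop in $F$ is an arc of $Q$. By symmetry the loops at $v$ agree, and then $c_P=c_Q$.

From now on, Lemma~\ref{lem:peaks} applies to every generic $f$.

\begin{claim}\label{cl:adj}
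If $u\in E$ is adjacent to $v$, the polytopes have the same arcs from $v$ to $u$.
\end{claim}

Suppose that $L(f)=\{u\}$ and $v$ is the lowest vertex outside $E$, as happens for $f=g_{uv}-\varepsilon g_v$. Then $\nu_R(f)$ counts the closed arcs and the arcs with both ends in $\{u,v\}$. Again this number is the same for $P$ and $Q$. An arc of $P$ from $v$ to $u$ lies in a $2$-face $F$ with $F\cap H=\{u,v\}$. Apply Lemma~\ref{lem:peaks}(ii) to $g_F+\varepsilon g_{uv}-\varepsilon^2g_v$, and use symmetry.

\medskip
Let $U$ be the set of vertices of $E$ which are not adjacent to $v$. For $u\in U$, at most one $2$-face of $R$ contains both $u$ and $v$. Let $Z_R(u)$ be the set of vertices $x$ such that some arc of $R$ from $v$ to $u$ starts with the edge $vx$. Distinct such arcs have distinct first edges.

\begin{claim}\label{cl:nonadj}
For every $u\in U$ we have $Z_P(u)=Z_Q(u)$.
\end{claim}

If $x$ is an ordinary neighbour of $v$, the edge $vx$ lies in exactly $d-1$ two-dimensional faces of each polytope. So Claims~\ref{cl:loops} and \ref{cl:adj} give
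\begin{equation}\label{eq:ends}
|\{u\in U:x\in Z_P(u)\}|=|\{u\in U:x\in Z_Q(u)\}|.
\end{equation}
For $u\in U$ and $L(f)=\{u\}$, Lemma~\ref{lem:peaks}(i) and Claim~\ref{cl:loops} give
\begin{equation}\label{eq:u}
\ell_Q(u)+|\{x\in Z_Q(u):h(x)>h(v)\}|\le\ell_P(u)+|\{x\in Z_P(u):h(x)>h(v)\}|.
\end{equation}

Suppose $Z_P(u)\ne\emptyset$, and let $F$ be the $2$-face of $P$ containing $u$ and $v$. We can choose $f$ with $L(f)=\{u\}$ so that the ordinary neighbours of $v$ lower than $v$ are exactly those in $Z_P(u)$. If $F\cap E=\{u\}$, take $f=g_F-\varepsilon g_v$. If $F\cap E$ is an edge $uu'$, take $f=g_F+\varepsilon f'$ with $f'(u)<0<f'(u')$. In the latter case heights increase along the path from $u$ through $v$ to $u'$ in $F$.

It follows from \eqref{eq:u} that $\ell_Q(u)\le\ell_P(u)$. This also holds when $Z_P(u)=\emptyset$, using any $f$ with $L(f)=\{u\}$. By symmetry $\ell_P(u)=\ell_Q(u)$ for all $u\in U$. Returning to \eqref{eq:u} with the functional just chosen, we obtain
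\begin{equation}\label{eq:incl}
Z_P(u)\ne\emptyset\ \Longrightarrow\ Z_Q(u)\subseteq Z_P(u),
\end{equation}
and the same with $P$ and $Q$ interchanged. By symmetry, it only remains to exclude the possibility that $Z_P(u)=\emptyset\ne Z_Q(u)$.

For an ordinary neighbour $x$ of $v$, put $\delta_x=x/g_E(x)-v/g_E(v)$, so that $f(\delta_x)=h(x)-h(v)$. This vector is not a multiple of a vertex of $E$, as otherwise $x$ or $v$ would be a positive combination of two other vertices.

Suppose $Z_P(u)=\emptyset$ and $x\in Z_Q(u)$. By \eqref{eq:u}, $f(\delta_x)<0$ for every generic $f$ with $L(f)=\{u\}$. The vertices of the simplex $E$ are linearly independent, so
\begin{equation}\label{eq:cone}
\delta_x=\sum_{w\in E}\lambda_ww,\qquad\text{with }\lambda_w\le0\text{ for all }w\ne u.
\end{equation}
By \eqref{eq:ends} there is $u'\in U$ with $x\in Z_P(u')\setminus Z_Q(u')$. Then $u'\ne u$. Also $Z_Q(u')=\emptyset$, by the symmetric form of \eqref{eq:incl}. Let $F$ be the $2$-face of $P$ containing $v$, $x$ and $u'$.

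If $F\cap E$ is an edge $u'u''$, then $\delta_x\in\lin F\cap\ker g_E=\lin\{u',u''\}$. Whenever $f(u')<0<f(u'')$, heights increase from $u'$ to $u''$ along $F$, so $f(\delta_x)<0$. This forces $\lambda_{u'}\ge0$. By \eqref{eq:cone} we get $\lambda_{u'}=0$, and $\delta_x$ is a multiple of $u''$, which is impossible.

Hence $F\cap E=\{u'\}$, and the other neighbour $x'$ of $v$ in $F$ also belongs to $Z_P(u')$. Since $u'$ lies strictly inside the angle of $F$ at $v$, and $g_E(u')=0$, we have
\[
u'=\alpha\delta_x+\alpha'\delta_{x'}\qquad\text{with }\alpha,\alpha'>0.
\]
There is a vertex $w\in E\setminus\{u,u'\}$ with $\lambda_w<0$. Otherwise $\delta_x$ would be a combination of $u$ and $u'$ with $\lambda_u\ne0$, giving $u\in\lin F$ and so $u\in F$. Therefore $\delta_{x'}$ is a combination of the vertices of $E$ with at least two positive coefficients, those of $u'$ and $w$. So $\delta_{x'}$ does not have the form \eqref{eq:cone} for any choice of $u$.

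Consequently, whenever $x'\in Z_Q(y)$ for some $y\in U$, the set $Z_P(y)$ is nonempty, and $x'\in Z_P(y)$ by \eqref{eq:incl}. By \eqref{eq:ends}, conversely, $x'\in Z_P(y)$ implies $x'\in Z_Q(y)$. Taking $y=u'$ contradicts $Z_Q(u')=\emptyset$. This proves Claim~\ref{cl:nonadj}.

\medskip
We now finish the proof in both cases. If $v$ is present, the three claims show that for every generic $f$ the polytopes have equally many arched arcs with an end at $v$. For $L\subseteq E$, let $e_R(L)$ be the number of arcs of $R$ with both ends in $L$. Lemma~\ref{lem:peaks}(i) now reads
\[
c_Q+e_Q(L(f))\le c_P+e_P(L(f)).
\]
Suppose that $L$ is empty, a vertex of $E$, or an edge of $E$. Then $L$ is a face of both polytopes, so it has the form $L(f)$ in both; in $P$, take $f=g_L-\varepsilon g_\emptyset$. By symmetry, $\nu_Q(f)=\nu_P(f)$ whenever $L(f)$ is of this kind.

Let $\gamma$ be any arc of $P$, let $F$ be its $2$-face, and let $x$ be an ordinary vertex of $\gamma$. For $f=g_F-\varepsilon g_x$, the face $F$ is initial and its highest vertex is $x$. Also $L(f)=F\cap E$, which is empty, a vertex or an edge. By Lemma~\ref{lem:peaks}(ii), $\gamma$ is an arc of $Q$. Symmetry completes the proof.
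\end{proof}

It remains to pass from arcs to facets. The idea of propagating a facet along $2$-faces comes from Kaibel \cite{Kai}. Its use with nonsimple vertices, and the difficulty which arises when there are $d-1$ of them, are discussed in \cite[Sec.~3]{DNPUY}.

\begin{lemma}\label{lem:facets}
Suppose that $|H|\le d-1$, that $P$ and $Q$ have the same arcs, and that $H$ is a face of both polytopes or of neither. Then $P$ and $Q$ have the same facets.
\end{lemma}

\begin{proof}
The polytopes have the same angles, and so the same diagonals at each light vertex. Hence $P/x$ and $Q/x$ have the same faces for every ordinary vertex $x$. By a \emph{frame} at $x$ we mean the set of edges at $x$ of some facet containing $x$. The frames are the same for both polytopes.

For a facet $F$ and a component $C$ of $G(F)-H$, call the subgraph formed by the edges of $F$ which meet $C$ a \emph{cell} of $F$. Let $xy$ be an edge of $C$. The frame of $F$ at $x$ tells us which $2$-faces through $xy$ lie in $F$. Their arcs tell us which angles at $y$ containing $xy$ lie in $F$. These angles determine the frame of $F$ at $y$, since a facet through $xy$ is determined by its $2$-faces through $xy$. All this information is the same for $P$ and $Q$. So the polytopes have the same cells.

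Every facet has at least $d$ vertices, so it has a cell. A heavy vertex of a facet has at least $d-1$ neighbours in it, one of which is ordinary. Thus the cells of a facet cover its vertices, and we need only show that $P$ and $Q$ group the cells into facets in the same way.

Suppose a facet $F$ of $P$ has more than one cell. By Lemma~\ref{lem:basic}(i), we have $|H|=d-1$ and each cell of $F$ contains all of $H$. By Lemma~\ref{lem:basic}(ii), $H$ lies in no proper face of $F$. So $H$ is not a face of $P$, and $F$ is the only facet containing $H$. Its cells are therefore exactly the cells containing $H$. The same reasoning applies to any facet of $Q$ with more than one cell.

If two cells of $F$ belonged to different facets of $Q$, then both those facets would contain $H$, so each would have just one cell. Their intersection would be $H$. Then $H$ would be a face of $Q$ but not of $P$, contrary to hypothesis. So the cells of $F$ all belong to one facet of $Q$, whose cells are again exactly those containing $H$. By symmetry, the two groupings agree.
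\end{proof}

\section{Polytopes with small excess}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $P$ be a $d$-polytope, $d\ge4$, with at most $d-1$ heavy vertices. Suppose that their excesses sum to at most $3d-7$, or to at most $7$ if $d=5$. Then $P$ is reconstructible from its graph. If there are at most two heavy vertices, no bound on their excesses is needed.

This is best possible for $d\ne5$: the conclusion can fail with $d$ heavy vertices and excess $d$, and with $d-1$ heavy vertices and excess $3d-6$.
\end{theorem}

\begin{proof}
Let $Q$ be a $d$-polytope with the same graph. Corollary~\ref{cor:common} supplies the hypothesis of Proposition~\ref{prop:arcs}, so $P$ and $Q$ have the same arcs. It also shows that $H$ is a face of both polytopes or of neither. By Lemma~\ref{lem:facets} they have the same facets, and hence the same faces.

For sharpness, the first pair in \S1 has $d$ nonsimple vertices and excess $d$. For the other example, note that forming a pyramid over an $n$-polytope with $n+4$ vertices adds one vertex of excess $3$ and leaves all other excesses unchanged. The polytopes $Q_4^1$ and $Q_4^2$ have excess $2\cdot19-4\cdot8=6$. So the $(d-4)$-fold pyramids over them have $d-1$ nonsimple vertices and excess $3d-6$. They have the same graph, but different numbers of facets. In both examples all nonsimple vertices are heavy, since otherwise the first part of the theorem would apply.
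\end{proof}

Counting the light vertices as well gives the improvement of \cite{PUY} announced in \S1.

\begin{corollary}\label{cor:excess}
A $d$-polytope with at most $d-1$ nonsimple vertices and excess at most $3d-7$ (at most $7$ if $d=5$) is reconstructible from its graph.
\end{corollary}

At the other extreme, taking $H$ empty extends the theorem of Blind and Mani.

\begin{corollary}\label{cor:light}
Let $P$ be a $d$-polytope in which every vertex has degree $d$ or $d+1$, and every nonsimple vertex has at most $d-3$ nonsimple neighbours. Then $P$ is reconstructible from its graph.
\end{corollary}

Corollary~\ref{cor:light} applies, for example, to the product of the rhombic dodecahedron with any simple $(d-3)$-polytope. Thus for $d\ge5$ it covers polytopes with arbitrarily many nonsimple vertices. The bipyramid over a simplex shows that $d-3$ cannot be replaced by $d-1$. We do not know whether it can be replaced by $d-2$.

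Two further questions remain. When $d=5$, our proof leaves open the single value $8$ of the excess. Also, it is conjectured in \cite{PUY} that every $d$-polytope with at most $d-2$ nonsimple vertices is reconstructible from its graph. Corollary~\ref{cor:excess} confirms this up to excess $b(d)$, but we have not settled the conjecture in general.

\end{document}
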